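\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sP}{\mathcal P}
\newcommand{\sW}{\mathcal W}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{eg}{Example}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}
\title{Which martingales can be faked?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fake version of a martingale is a second martingale with the same univariate marginals and a different law. We give a necessary and sufficient condition for a real-valued martingale to have one. For a continuous martingale the condition is that its family of marginals is not extreme among those with the same initial law, and the fake can then be taken to be continuous. We show that every non-constant real martingale with bounded densities has a fake, as does every non-constant real It\^o martingale. Boundedness cannot be relaxed to integrability of all powers. In every dimension, a Baire-typical family of densities which increases in convex order and is continuous in each $L^p$, $p<\infty$, is consistent with exactly one martingale. In particular there are continuous martingales, with positive densities arbitrarily close to those of Brownian motion, which cannot be faked.
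\end{abstract}

\section{The problem}

Let $M=(M_t)_{0\le t\le T}$ be a martingale. A {\em fake version} of $M$ is a martingale $X$, on any filtered probability space, such that $X_t$ and $M_t$ have the same law for each $t$ although the two processes have different laws. (All martingales are taken to be c\`adl\`ag.) The question we study is which martingales have a fake version.

There are two other ways to put the question. The marginals $\mu=(\mu_t)$ of a martingale increase in convex order, and such a family is called a {\em peacock}. By Kellerer's theorem \cite{Kellerer} every peacock is consistent with at least one martingale, and we are asking when there is only one. In mathematical finance a peacock is the same thing as a surface of call prices. The question is then when the prices of calls of all strikes and maturities determine the model, so that the model-independent upper and lower prices of every exotic option coincide.

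Much of the literature consists of constructions. Fake Brownian motions were found by Madan and Yor \cite{MadanYor} and Hamza and Klebaner \cite{HamzaKlebaner}, and continuous ones by Albin \cite{Albin}, Oleszkiewicz \cite{Oleszkiewicz} and Beiglb\"ock et al \cite{BLPS}. Many further methods are collected by Hirsch et al \cite{HPRY}. Hobson \cite{Hobson13} obtained continuous fakes of diffusions whose densities are smooth and satisfy a ratio bound. Our starting point is Hobson \cite{Hobson16}, where pure-jump fakes are built from marginals which are differentiable in time and lose mass at a bounded rate. That paper points to the uniform laws on $\{-t,t\}$ as an unusual case in which no fake exists.

Three earlier results bear on such cases. Lowther \cite{Lowther} proved that a continuous peacock on $\R$ is consistent with exactly one martingale in the class of almost-continuous diffusions. He also showed that extremal peacocks, which admit only one martingale of any kind, are dense for pointwise convergence of call prices. Br\"uckerhoff, Huesmann and Juillet \cite{BHJ} proved that a peacock on $\R$ determines its martingale whenever it is extreme among peacocks with the same initial law (`non self-improvable' in their terminology). For two marginals, Nutz, Wang and Zhang \cite{NWZ} characterised uniqueness of the martingale coupling by the additivity of shadows. The paper \cite{BHJ} is the closest to ours, and its obstructed shadow is one of our tools.

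We prove four theorems. Theorem~\ref{thm:criterion} is a necessary and sufficient condition for an arbitrary real martingale to have a fake. It shows that the condition of \cite{BHJ}, which is not necessary in general, is necessary when the initial law has no atoms. Theorem~\ref{thm:continuous} shows that it is necessary for all continuous real martingales, and that a continuous martingale which has a fake has a continuous fake.

The other two theorems say which marginals are extreme. By Theorem~\ref{thm:fake}, a non-constant real martingale has a fake as soon as each $M_t$, $t>0$, has a bounded density. No uniformity or regularity in time is needed. By the same theorem every non-constant real It\^o martingale has a continuous fake. The proof rests on a monotonicity formula for a peacock under the heat flow in the space variable.

In the opposite direction, Theorem~\ref{thm:generic} concerns peacocks on $\R^d$ whose densities vary continuously in every $L^p$, $p<\infty$. In the sense of Baire category, a typical peacock of this kind has almost everywhere positive densities at all times and is consistent with exactly one martingale. When $d=1$ that martingale is continuous. Thus on the line $L^\infty$ is the exact threshold, among the Lebesgue spaces, at which a fake is guaranteed, and below the threshold it is uniqueness which is typical.

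\section{A criterion for the existence of a fake}

\subsection{Set-up and shadows}

We write $\preceq$ for the convex order and $\le$ for the setwise order of measures. A peacock is a weakly right-continuous family of finite measures on $\R^d$, with finite first moments, which increases in convex order. The letters $\mu$ and $\nu$ denote peacocks of probability measures. Each of these is the family of marginals of a martingale (\cite{Kellerer}, and \cite{HirschRoynette} for $d>1$).

A {\em sub-peacock} of $\mu$ is a family $\eta$ with $0\le\eta_t\le\mu_t$ such that both $\eta$ and $\mu-\eta$ increase in convex order. If $g$ is convex and Lipschitz, the increments of $\int g\,d\eta_t$ lie between zero and those of $\int g\,d\mu_t$. Hence $\eta$ is right-continuous, and is continuous if $\mu$ is.

\begin{defn}
The peacock $\mu$ is {\em extreme} if it is an extreme point of the convex set of peacocks with initial law $\mu_0$. Equivalently, for one and then for every $\theta\in(0,1)$, the only sub-peacock with $\eta_0=\theta\mu_0$ is $\theta\mu$.
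\end{defn}

For $d=1$ the next lemma is due to \cite{BHJ}.

\begin{lem}\label{lem:extreme}
All martingales consistent with an extreme peacock on $\R^d$ have the same law.
\end{lem}

\begin{proof}
Suppose $X$ and $X'$ are consistent with $\mu$ and have the same joint law at times $t_1<\dots<t_k=s$. For a Borel set $E$ and $t\ge s$ let $\xi_t=\Prob(X_t\in\cdot\,,(X_{t_1},\dots,X_{t_k})\in E)$, and define $\xi'_t$ likewise. Put $\nu_t=\mu_t$ for $t\le s$ and $\nu_t=\xi_t+(\mu_t-\xi'_t)$ for $t\ge s$. Then $\nu$ is a peacock, and by symmetry so is $2\mu-\nu$. Hence $\xi=\xi'$, and the result follows by induction on $k$.
\end{proof}

From here until Section~\ref{sec:generic} we take $d=1$. The potential of a finite measure $\eta$ is $U_\eta(x)=\frac12\int|x-y|\eta(dy)$, so that $U_\eta''=\eta$. We abbreviate $U_{\mu_t}$ to $U_t$. If $\alpha$ and $\beta$ have the same mass and mean then $U_\beta-U_\alpha$ vanishes at $\pm\infty$, and $\alpha\preceq\beta$ if and only if $U_\alpha\le U_\beta$. A convex function lying between two such potentials is the potential of a measure with the same mass and mean.

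Suppose $\eta\le\alpha\preceq\beta$. Among the measures $\xi$ with $\eta\preceq\xi\le\beta$ there is a least one in convex order, the {\em shadow} $S^\beta(\eta)$ (Beiglb\"ock and Juillet \cite{BJ}). Beiglb\"ock, Hobson and Norgilas \cite{BHN} show that
\begin{equation}\label{eq:shadow}
U_{S^\beta(\eta)}=U_\beta-\mathrm{conv}(U_\beta-U_\eta),
\end{equation}
where conv denotes the largest convex minorant. Since $U_{\alpha-\eta}$ is a convex minorant of $U_\beta-U_\eta$, we have $\alpha-\eta\preceq\beta-S^\beta(\eta)$. Since a convex hull is locally affine off its contact set,
\begin{equation}\label{eq:saturate}
S^\beta(\eta)=\beta\quad\mbox{on the set }\{U_{S^\beta(\eta)}>U_\eta\}.
\end{equation}

Now let $\eta\le\mu_s$ and take successive shadows in $\mu_{t_1},\dots,\mu_{t_n}$, where $s<t_1<\dots<t_n=t$. By minimality the result increases in convex order when the partition is refined. It is dominated by $\mu_t$, so it has a limit $S_{s,t}(\eta)$. This is the obstructed shadow of \cite{NST,BHJ}. The following properties hold along partitions and pass to the limit.
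\begin{enumerate}
\item[(S1)] $(S_{s,t}(\eta))_{s\le t\le T}$ is a sub-peacock of $(\mu_t)_{s\le t\le T}$ which starts at $\eta$.
\item[(S2)] If $(\xi_u)_{s\le u\le t}$ increases in convex order, $\xi_s=\eta$ and $\xi_u\le\mu_u$ for all $u$, then $S_{s,t}(\eta)\preceq\xi_t$.
\item[(S3)] $\|U_{S_{s,t}(\eta)}-U_{S_{s,t}(\eta')}\|_\infty\le\|U_\eta-U_{\eta'}\|_\infty$.
\end{enumerate}
By (S1), and (S2) applied to a sub-peacock and to its complement,
\begin{equation}\label{eq:test}
\mu\mbox{ is extreme}\iff S_{0,t}(\mu_0/2)=\mu_t/2\mbox{ for all }t.
\end{equation}
The restriction of an extreme peacock to $[s,t]$ is extreme. Indeed a sub-peacock on $[s,t]$ which starts at $\mu_s/2$ can be extended by $\mu/2$ before $s$ and by shadows after $t$.

\subsection{The criterion}

Let $M$ be a real martingale with marginals $\mu$, and let $\sF_s=\sigma(M_u:u\le s)$. For an event $B$ write $\sL_t(B)=\Prob(M_t\in\cdot\,,B)$. Let $B_1,B_2,\dots$ be the atoms of the probability space $(\Omega,\sF_s,\Prob)$, if there are any, and let $B_0$ be the complement of their union. Set $\eta^s_i=\sL_s(B_i)$. For $i\ge1$ this is a point mass at the end of a path which $M$ follows on $[0,s]$ with positive probability.

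\begin{thm}\label{thm:criterion}
The martingale $M$ has no fake version if and only if
\begin{equation}\label{eq:criterion}
\mu_t=2S_{s,t}(\eta^s_0/2)+\sum_{i\ge1}S_{s,t}(\eta^s_i)\qquad\mbox{for all }0\le s<t\le T.
\end{equation}
\end{thm}

\begin{proof}
Suppose that $M$ has no fake, and let $B\in\sF_s$. By (S1), the families $S_{s,t}(\sL_s(B))$ and $\mu_t-S_{s,t}(\sL_s(B))$ are, up to normalisation, the marginals of two martingales on $[s,T]$. Run $M$ until time $s$. Continue with the first of these martingales on $B$ and with the second on $B^c$, in each case conditioned to start at $M_s$. The result is a martingale with marginals $\mu$, so it has the law of $M$. Hence
\begin{equation}\label{eq:allB}
\sL_t(B)=S_{s,t}(\sL_s(B)),\qquad B\in\sF_s .
\end{equation}
Fix $t>s$, $x\in\R$ and a finite grid $\{x_j\}$. Since $B_0$ contains no atoms, Lyapunov's convexity theorem gives $B\in\sF_s$, $B\subseteq B_0$, with $\E[Z;B]=\frac12\E[Z;B_0]$ for each of $Z=1$, $M_s$, $|M_s-x_j|$ and $|M_t-x|$. If the grid is wide and fine enough, the potentials of $\sL_s(B)$ and $\eta_0^s/2$ are as close as we please in the uniform norm. (Outside $[-R,R]$ their difference is at most $\int_{|y|>R}|y|\mu_s(dy)$.) By (\ref{eq:allB}) and (S3), the potentials of $\frac12\sL_t(B_0)$ and $S_{s,t}(\eta^s_0/2)$ therefore agree at $x$. Thus
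\begin{equation}\label{eq:pieces}
\sL_t(B_0)=2S_{s,t}(\eta_0^s/2),\qquad \sL_t(B_i)=S_{s,t}(\eta^s_i)\quad(i\ge1),
\end{equation}
and summing gives (\ref{eq:criterion}).

Conversely, suppose that (\ref{eq:criterion}) holds. By (S2) each left-hand side in (\ref{eq:pieces}) dominates the corresponding right-hand side in convex order. The two sums agree, so (\ref{eq:pieces}) holds.

Let $X$ be a martingale with marginals $\mu$ which has the same joint law as $M$ at times $t_1<\dots<t_k=s$. Let $B=\{(M_{t_1},\dots,M_{t_k})\in E\}$ and let $B'$ be the corresponding event for $X$. Let $h_i$ be the density of $\sL_s(B\cap B_i)$ with respect to $\sL_s(B)$, and put
\[ \xi^i_u=\E[h_i(X_s);\,B',\,X_u\in\cdot\,],\qquad u\ge s. \]
This family starts at $\sL_s(B\cap B_i)$, increases in convex order and is dominated by $\mu$. We claim that $\sL_t(B\cap B_i)\preceq\xi^i_t$. For $i\ge1$ the event $B\cap B_i$ is null or almost surely equal to $B_i$, and the claim follows from (S2) and (\ref{eq:pieces}). For $i=0$ apply (S2) to $\frac12(\xi^0_u+\sL_u(B_0\setminus B))$, which starts at $\eta^s_0/2$ and is dominated by $\mu$. This gives $\sL_t(B_0)\preceq\xi^0_t+\sL_t(B_0\setminus B)$, as required.

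Summing over $i$ gives $\sL_t(B)\preceq\Prob(X_t\in\cdot\,,B')$. The same is true for the complementary events, and both pairs of measures add up to $\mu_t$, so there is equality. By induction on $k$, $X$ and $M$ have the same law.
\end{proof}

If $\mu_s$ has no atoms then $\eta^s_0=\mu_s$. Comparing (\ref{eq:criterion}) with (\ref{eq:test}) we obtain:

\begin{cor}\label{cor:atomless}
If $M$ has no fake and $\mu_s$ has no atoms, then $(\mu_t)_{s\le t\le T}$ is extreme. In particular, when $\mu_0$ has no atoms, $M$ has a fake if and only if $\mu$ is not extreme.
\end{cor}

\begin{eg}
The peacock $\mu_t=\frac12(\delta_{-t}+\delta_t)$ is extreme, since a measure on two given points is determined by its mass and mean.
\end{eg}

\begin{eg}
Let $M$ wait at zero for a unit exponential time and then jump to $\pm1$. Its marginals are not extreme, because $e^{-t}$ is the average of two different survival functions. Here $\eta^s_1=e^{-s}\delta_0$ has shadow $e^{-t}\delta_0+\frac12(e^{-s}-e^{-t})(\delta_{-1}+\delta_1)$, and $\eta_0^s/2$ is its own shadow. So (\ref{eq:criterion}) holds and there is no fake.
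\end{eg}

\section{Continuous fakes}

We now show that the behaviour in the last example cannot occur when the paths are continuous. For a continuous peacock $\mu$ define a measure $A=A^\mu$ on $[0,T]\times\R$ by
\[ A((s,t]\times E)=\int_E(U_t-U_s)(x)\,dx . \]
If $X$ is any martingale with marginals $\mu$, and $J_t$ is the open interval with endpoints $X_{t-}$ and $X_t$, then the Meyer--Tanaka and occupation time formulae give
\begin{equation}\label{eq:tanaka}
\int f\,dA=\frac12\E\int_0^Tf(t,X_t)\,d[X]^c_t+\E\sum_t\int_{J_t}f(t,x)|X_t-x|\,dx,\qquad f\ge0.
\end{equation}
Let $\Gamma=\{(t,x):x\notin\mathrm{supp}\,\mu_t\}$. This is the union over rationals $a<b$ of the sets $T_{ab}\times(a,b)$, where $T_{ab}=\{t:\mu_t((a,b))=0\}$ is closed.

We use the following part of Lowther's theorem \cite[Theorem 1.3]{Lowther}. Every continuous peacock is consistent with a martingale $X$ which is {\em almost continuous}: it is continuous in probability, and if $X'$ is an independent copy and $s<t$ then
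\begin{equation}\label{eq:ac}
\Prob(X_s<X'_s,\ X_t>X'_t,\ X_u\ne X'_u\mbox{ for all }u\in(s,t))=0 .
\end{equation}
The next lemma is a short consequence. The facts about supports in its proof are also found in Lowther's work.

\begin{lem}\label{lem:gaps}
A continuous peacock is consistent with a continuous martingale if and only if $A(\Gamma)=0$.
\end{lem}

\begin{proof}
If $X$ is continuous then almost surely $X_t\notin(a,b)$ for all $t$ in a countable dense subset of $T_{ab}$, and hence for all $t\in T_{ab}$. By (\ref{eq:tanaka}), $A(\Gamma)=0$.

For the converse let $X$ be almost continuous. Suppose that with positive probability some $J_t$ meets the support of $\mu_t$. Then for some rationals $a<b$ there is, with positive probability, a jump time $t$ with $[a,b]\subset J_t$ and $\mu_t((a,b))>0$. Given $X$, the copy $X'$ is almost surely continuous at that time and lies in $(a,b)$ with positive probability. The two paths then cross without meeting on a short interval with rational endpoints, contrary to (\ref{eq:ac}). So $\{t\}\times J_t\subseteq\Gamma$ for all $t$, almost surely. Now (\ref{eq:tanaka}) gives $\frac12\E\sum_t(X_t-X_{t-})^2\le A(\Gamma)=0$.
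\end{proof}

\begin{thm}\label{thm:continuous}
For a continuous real martingale $M$ with marginals $\mu$ the following are equivalent: {\rm(i)} $M$ has a continuous fake; {\rm(ii)} $M$ has a fake; {\rm(iii)} $\mu$ is not extreme.
\end{thm}

The proof mixes two martingales, as in \cite{Hobson13}. To be sure of obtaining a new law we exchange their paths at a meeting time, a device familiar from \cite{Hobson98b}.

\begin{proof}
In view of Lemma~\ref{lem:extreme} it remains to show that (iii) implies (i). Write $\mu=\frac12(\nu+\nu')$ with $\nu\ne\nu'$ and $\nu_0=\nu'_0$. After averaging each of them with $\mu$, we may assume that $\nu_t$ and $\nu'_t$ have the same support as $\mu_t$. Since $A^\nu+A^{\nu'}=2A^\mu$, Lemma~\ref{lem:gaps} gives continuous martingales $X$ and $Y$ with marginals $\nu$ and $\nu'$. Take $X_0=Y_0$ and let the processes be conditionally independent given this value, so that both are martingales in their joint filtration. Choose $t$ and a bounded continuous $g$ such that $D=g(Y_t)-g(X_t)$ has non-zero mean.

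Let $s_k$ be the first point of $\{jt2^{-k}:0\le j\le2^k\}$ at which $X$ and $Y$ differ, and let $\tau_k$ be their first meeting time after $s_k$, with $\inf\emptyset=\infty$. The process $X-Y$ is a time-changed Brownian motion started at zero. So almost surely it either vanishes on $[0,t]$, in which case $D=0$, or takes both signs there, in which case $\tau_k\le t$ for all large $k$. Hence $\E[D;\tau_k\le t]\ne0$ for some $k$. Write $\tau=\tau_k$.

Partition the event $\{\tau\le t\}$ according to the value of $s_k$, to which process is lower at that time, and to the first rational (in a fixed enumeration) lying strictly between them. After exchanging the names of $X$ and $Y$ if necessary, we find $s$, $a$ and $B\in\sF_\tau$ such that $\E[D;B]\ne0$ and, on $B$,
\[ X_s<a<Y_s,\qquad s<\tau\le t,\qquad X_\tau=Y_\tau. \]
Here $\sF_\tau$ refers to the joint filtration. Define $\tilde X,\tilde Y$ by exchanging $X$ and $Y$ after time $\tau$ on $B$. These are again continuous martingales. Use an independent fair coin to choose $Z$ from $\{X,Y\}$ and $\tilde Z$ from $\{\tilde X,\tilde Y\}$. Both are continuous martingales with marginals $\mu$, and
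\[ \E[g(\tilde Z_t);\tilde Z_s<a]-\E[g(Z_t);Z_s<a]=\tfrac12\E[D;B]\ne0 . \]
At least one of them is a fake version of $M$.
\end{proof}

\section{Martingales which can be faked}

Our aim in this section is to show that bounded densities, or a non-singular quadratic variation, rule out extremality. The idea is to follow the shadow of a small fraction $\theta$ of the mass. By (\ref{eq:saturate}) the shadow moves only where it fills $\mu_t$. Its activity, weighted by the density of $\mu_t$, is therefore quadratic in $\theta$. If $\mu$ is extreme the shadow is $\theta\mu$, and the same quantity should be linear in $\theta$. The difficulty is that $A$ may be singular, so that the density has no obvious meaning on the set where the activity takes place.

\subsection{An obstruction to extremality}

In this subsection and the next, $\mu$ is a continuous peacock. Let $\gamma_\tau$ be the centred Gaussian density with variance $2\tau$. The peacock $\mu^\tau_t=\mu_t*\gamma_\tau$ has potential $U_t^\tau=U_t*\gamma_\tau$. Write $\rho^\tau(t,x)$ for its density, $F^\tau(t,x)$ for its distribution function and $A^\tau$ for the associated measure.

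Let $G(\eta)=\int U_\eta\,d\eta$. By the symmetry of $|x-y|$,
\begin{equation}\label{eq:G}
G(\beta)-G(\alpha)=\int(U_\beta-U_\alpha)\,d(\alpha+\beta).
\end{equation}
For a probability measure with distribution function $F$ we have $G=\int F(1-F)\,dx$.

\begin{lem}\label{lem:energy}
We have $\sup_{\tau\le1}\int\rho^\tau dA^\tau<\infty$. If $\mu_0\ne\mu_T$ then there is $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\liminf_{\tau\downarrow0}\int\chi\rho^\tau dA^\tau>0$.
\end{lem}

\begin{proof}
Integrate $\frac12\int\chi\,(U^\tau_t-U^\tau_s)(U^\tau_t+U^\tau_s)''dx$ by parts, using $(U^\tau)'=F^\tau-\frac12$. Summing over a partition and letting the mesh tend to zero gives
\[ \int\chi\rho^\tau dA^\tau=\frac12\int\chi\,\big[F^\tau(1-F^\tau)\big]_{t=0}^{t=T}\,dx-\int\chi'\,(F^\tau-\tfrac12)\,dA^\tau . \]
Take $\chi=1$ on $[-R,R]$ with $\int|\chi'|=2$. The last term has modulus at most $\frac12\int|\chi'|(U^\tau_T-U_0^\tau)dx$. So the right-hand side is at most $\frac12G(\mu^\tau_T)+\|U_T-U_0\|_\infty$, which proves the first statement. If we let $\tau\downarrow0$ and then $R\uparrow\infty$, the last term tends to zero and the first tends to $\frac12(G(\mu_T)-G(\mu_0))$. This is positive when $D=U_T-U_0$ is not identically zero, since by (\ref{eq:G})
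\[ \int(D')^2dx=\int D\,d(\mu_0-\mu_T)\le G(\mu_T)-G(\mu_0).\qedhere \]
\end{proof}

\begin{prop}\label{prop:obstruction}
Suppose there is $c>0$ such that for each $\eps>0$ some continuous, compactly supported $\phi\ge0$ on $[0,T]\times\R$ satisfies
\[ \int\phi\,dA\ge c,\qquad\limsup_{\tau\downarrow0}\int(\phi-\rho^\tau)^+dA^\tau\le\eps . \]
Then $\mu$ is not extreme.
\end{prop}

\begin{proof}
Suppose that $\mu$ is extreme, and fix $\theta\in(0,1)$, $\eps$ and $\phi$. For $\tau>0$ and $t_i=iT2^{-n}$ define $\eta_0=\theta\mu^\tau_0$, and let $\eta_i$ be the shadow of $\eta_{i-1}$ in $\mu^\tau_{t_i}$. The functions $v_i=U_{\eta_i}-U_{\eta_{i-1}}$ satisfy $0\le v_i\le U^\tau_{t_i}-U^\tau_{t_{i-1}}$. By (\ref{eq:saturate}) and (\ref{eq:G}),
\[ \sum_i\int v_i\,d\mu^\tau_{t_i}=\sum_i\int v_i\,d\eta_i\le G(\eta_{2^n})\le\theta\int|x|\,d\eta_{2^n}. \]
Since $\phi\le\rho^\tau+(\phi-\rho^\tau)^+$, it follows that
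\begin{equation}\label{eq:discrete}
\sum_i\int\phi(t_i,x)v_i\,dx\le\theta\int|x|\,d\eta_{2^n}+\sum_i\int(\phi-\rho^\tau)^+(t_i,x)(U^\tau_{t_i}-U^\tau_{t_{i-1}})\,dx .
\end{equation}
For fixed $\tau$ the last sum tends to $\int(\phi-\rho^\tau)^+dA^\tau$ as $n\to\infty$. Choose $\tau_k\downarrow0$ and $n_k\uparrow\infty$ such that its upper limit is at most $\eps$.

The measures $\eta_i$ are dominated by a uniformly integrable family. Along a subsequence they converge, together with their potentials, at every dyadic multiple of $T$. The limit extends by continuity to a sub-peacock of $\mu$ which starts at $\theta\mu_0$, so it equals $\theta\mu$. Consequently the measures $\sum_i\delta_{t_i}\otimes v_i\,dx$ converge vaguely to $\theta A$, and (\ref{eq:discrete}) yields
\[ \theta c\le\theta^2\int|x|\,d\mu_T+\eps . \]
Letting $\eps\downarrow0$ and then $\theta\downarrow0$ gives a contradiction.
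\end{proof}

\subsection{A monotonicity formula}

The next result says that if the densities are bounded, then their smoothed versions converge strongly on the set where the activity takes place.

\begin{prop}\label{prop:strong}
Suppose that every $\mu_t$ has a density bounded by $N$, and let $0\le\chi\in C_c^\infty(\R)$. For each $\eps>0$ there is $\sigma>0$ such that
\[ \limsup_{\tau\downarrow0}\int\chi\,(\rho^\tau-\rho^\sigma)^2dA^\tau\le\eps . \]
\end{prop}

\begin{proof}
The statement is unaffected by a change of clock. Using the clock $t+\int_{[0,t]\times\R}e^{-|y|}dA$, we may assume that $A(dt,dy)=dt\,A_t(dy)$ with $\int e^{-|y|}A_t(dy)\le1$. Then $A^\tau$ has density $u=A_t*\gamma_\tau$. This is smooth in $(\tau,x)$, with derivatives which are locally bounded uniformly in $t$. Writing $\rho=\rho^\tau$, and using subscripts on $u,\rho,\phi,w$ for partial derivatives,
\[ \rho_\tau=\rho_{xx},\qquad u_\tau=u_{xx}=\rho_t . \]

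Let $\phi$ be either $0$ or $\rho^\sigma$, with $\sigma\le1$. Put $w=\rho-\phi$ and $H(\tau)=\iint\chi uw^2\,dx\,dt$. We have $2w\rho_{xx}=(w^2)_{xx}-2w_x^2+2w\phi_{xx}$, and integration by parts gives
\[ \int\chi u\,(w^2)_{xx}\,dx=\int(\chi u_{xx}w^2-\chi''uw^2-4\chi'uww_x)\,dx. \]
Also $u_{xx}w^2=\rho_tw^2=\frac13(w^3)_t+\phi_tw^2$. Therefore
\begin{multline}\label{eq:monotone}
H'(\tau)+2\iint\chi uw_x^2=\frac23\int\chi\,\big[w^3\big]_{t=0}^{t=T}\,dx-\iint u\,(\chi''w^2+4\chi'ww_x)\\
+2\iint\chi\,(\phi_tw^2+uw\phi_{xx}).
\end{multline}
Below, $C$ depends only on $N$, $\chi$ and $\|U_T-U_0\|_\infty$. We have $|w|\le N$, $|\rho_x|\le C\tau^{-1/2}$ and $\int u\,dt\le\|U_T-U_0\|_\infty$. Taking $\phi=0$, we see that $H$ is bounded and that the right-hand side of (\ref{eq:monotone}) has modulus at most $C\tau^{-1/2}$ for $\tau\le1$. Hence
\begin{equation}\label{eq:carleson}
\int_0^1I(\tau)\,d\tau<\infty,\qquad\mbox{where } I(\tau)=\iint\chi u\rho_x^2\,dx\,dt .
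\end{equation}

Now take $\phi=\rho^\sigma$ with $\sigma=Kr\le1$ and $K>1$. Then $\phi_x^2+|\phi_{xx}|\le C/\sigma$, and
\[ \int|\phi_t|\,dt\le\|\gamma_\sigma''\|_1\|U_T-U_0\|_\infty\le C/\sigma. \]
So for $\tau\le r$, (\ref{eq:monotone}) gives $-H'(\tau)\le4I(\tau)+C\tau^{-1/2}+C/\sigma$. Integrating,
\begin{equation}\label{eq:Hbound}
\sup_{\tau\le r}H(\tau)\le H(r)+4\int_0^rI(\tau)\,d\tau+C\sqrt r+\frac CK .
\end{equation}

It remains to show that $H(r)\to0$ as $r\downarrow0$ with $K$ fixed. For given $(t,y)$ let $f_r(\tau,z)=\rho^{r\tau}(t,y+\sqrt r\,z)$, so that
\[ H(r)=\int A(dt,dy)\int\chi(y+\sqrt r\,z)\,\big(f_r(1,z)-f_r(K,z)\big)^2\gamma_1(z)\,dz . \]
Since (\ref{eq:carleson}) holds for every $\chi$, for $A$-almost every $(t,y)$ we have
\[ \int_0^1\int_{|x-y|<1}\gamma_\tau(x-y)\,\rho^\tau_x(t,x)^2\,dx\,d\tau<\infty. \]
For such a point and any $L$, scaling shows that $\int_0^L\int_{-L}^L\gamma_\tau(z)(\partial_zf_r)^2dz\,d\tau\to0$. The functions $f_r$ solve the heat equation on $\tau>0$ and are bounded by $N$, so they are relatively compact in $C^1_{\rm loc}$. Every limit point as $r\downarrow0$ solves the heat equation and has zero $z$-derivative, so it is constant. Thus $f_r(1,z)-f_r(K,z)\to0$ for each $z$. The inner integral in $H(r)$ is at most $Ce^{-|y|}$, and dominated convergence gives $H(r)\to0$. To finish, choose $K$ large and then $r$ small in (\ref{eq:Hbound}).
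\end{proof}

\subsection{Bounded densities and It\^o martingales}

\begin{thm}\label{thm:fake}
Let $M$ be a real martingale with $\Prob(M_T\ne M_0)>0$.
\begin{enumerate}
\item[{\rm(a)}] If $M_t$ has a bounded density for each $t>0$, then $M$ has a fake.
\item[{\rm(b)}] If $M$ is continuous, and with positive probability $d[M]_t$ is not singular with respect to $dt$, then $M$ has a fake.
\end{enumerate}
In either case, if $M$ is continuous then it has a continuous fake.
\end{thm}

\begin{proof}
(a) Suppose there is no fake. We have $\mu_0\ne\mu_T$, so $\mu_s\ne\mu_T$ for some $s>0$. By Corollary~\ref{cor:atomless}, $\mu$ is extreme on $[s,T]$.

We first show that $\mu$ is continuous on $[s,T]$. Fix $t\in(s,T]$. There is a sub-peacock which equals $\mu/2$ on $[s,t)$, equals $S^{\mu_t}(\mu_{t-}/2)$ at $t$, and continues by shadows. Hence $S^{\mu_t}(\mu_{t-}/2)=\mu_t/2$. By (\ref{eq:saturate}), $\mu_t$ does not charge $\{D>0\}$, where $D=U_t-U_{t-}$. On a component $(a,b)$ of this set $D$ is concave and positive, and $a$ is finite because $D$ vanishes at $-\infty$. Then $D'(a+)>0\ge D'(a-)$, so $\mu_t$ has an atom at $a$. This is impossible, and so $D=0$.

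Next we make the bound uniform. Let $Z$ be the set of times in $[s,T]$ with no neighbourhood on which $\mu$ is constant. It is non-empty and closed, and by continuity it has no isolated points. It is covered by the closed sets $\{t:\mu_t\le N\,dx\}$, $N\ge1$. By Baire's theorem one of these contains a non-empty relatively open part of $Z$. So there are $t_0<t_1$ in $Z$, with a further point of $Z$ between them, such that $\mu_t\le N\,dx$ on $Z\cap[t_0,t_1]$. As $\mu$ is constant on the complementary intervals, the bound holds on all of $[t_0,t_1]$. The restriction of $\mu$ to this interval is continuous, non-constant and extreme. We work with it from now on.

Take $\chi$ from Lemma~\ref{lem:energy}, and call the lower limit there $2c$. The integrals $\int\chi\,dA^\tau$ are bounded. So, given $\eps<c$, Proposition~\ref{prop:strong} and the Cauchy--Schwarz inequality provide $\sigma$ with $\limsup_{\tau\downarrow0}\int\chi|\rho^\tau-\rho^\sigma|\,dA^\tau\le\eps$. Let $\phi=\chi\rho^\sigma$. Then $(\phi-\rho^\tau)^+\le\chi|\rho^\tau-\rho^\sigma|$, and
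\[ \int\phi\,dA=\lim_{\tau\downarrow0}\int\phi\,dA^\tau\ge2c-\eps\ge c. \]
By Proposition~\ref{prop:obstruction} the peacock is not extreme, a contradiction.

(b) Let $v_t$ be the density of the absolutely continuous part of $\frac12d[M]_t$. Define a non-zero finite measure $m$ by $\int f\,dm=\E\int_0^Tf(t,M_t)\min(v_t,1)\,dt$. Then $m\le\mu_t(dx)\,dt$, and $m\le A$ by (\ref{eq:tanaka}). Let $m^\tau$ be the density obtained by convolving $m$ with $\gamma_\tau$ in $x$. We have $\iint(m^\tau)^2\le\int\rho^\tau dA^\tau$, which is bounded by Lemma~\ref{lem:energy}. So $m$ has a square-integrable density $m(t,x)$.

Choose $\kappa>0$ and a compact set $E\subseteq\{m\ge\kappa\}$ of positive Lebesgue measure on which $A$ is absolutely continuous. Then $A(E)>0$. Given $\eps$, take $\phi$ continuous and compactly supported with $0\le\phi\le\kappa$, $\phi=\kappa$ on $E$ and $\int_{E^c}\phi\,dA\le\eps$. Now
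\[ \int(\phi-\rho^\tau)^+dA^\tau=\int A(dt,dy)\int(\phi-\rho^\tau)^+(t,y+\sqrt\tau z)\,\gamma_1(z)\,dz . \]
For almost every $(t,y)\in E$ we have $\mu_t\ge m(t,x)\,dx$ and $y$ is a Lebesgue point of $m(t,\cdot)$. At such a point the inner integral tends to zero. Off $E$ its upper limit is at most $\phi(t,y)$. It is dominated by a multiple of $e^{-|y|}$, so the upper limit of the whole expression is at most $\eps$. Proposition~\ref{prop:obstruction} applies with $c=\kappa A(E)$, and $\mu$ is not extreme. Theorem~\ref{thm:continuous} now gives (b) and the final statement.
\end{proof}

\section{Martingales which cannot be faked}\label{sec:generic}

We return to $\R^d$, $d\ge1$, and identify absolutely continuous measures with their densities. Let $\sW$ be the Wasserstein distance of order one. The probability densities which have a first moment and lie in every $L^p$, $p<\infty$, form a complete metric space under
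\[ \sW(\alpha,\beta)+\sum_{p=1}^\infty2^{-p}\min(1,\|\alpha-\beta\|_p). \]
Let $\sP$ be the set of peacocks which are continuous curves in this space. With the uniform distance $\sP$ is complete. We use the same notation on other compact time intervals.

\subsection{A measure of non-extremality}

For a continuous peacock $\mu$ on $[s,t]$ let
\[ \Delta(\mu)=\sup\Big\{\sup_u\sW(\nu_u,\mu_u):\ \nu\mbox{ and }2\mu-\nu\mbox{ are peacocks, }\nu_s=\mu_s\Big\}. \]
Then $\mu$ is extreme if and only if $\Delta(\mu)=0$.

\begin{lem}\label{lem:defect}
{\rm(a)} The set $\{\Delta<\eps\}$ is open in $\sP$.

{\rm(b)} Let $\mu$ be a continuous peacock on $[s,t]$ with $\Delta(\mu)<\eps$. There is $\delta>0$ such that, whenever $\mu'$ is a continuous peacock on $[r,s]$ with $\mu'_s=\mu_s$ and $\Delta(\mu')<\delta$, the concatenation of $\mu'$ and $\mu$ has $\Delta<\eps$.
\end{lem}

\begin{proof}
Suppose that continuous peacocks $\mu^n$ converge to $\mu$ uniformly in $\sW$, and that $\nu^n$ and $2\mu^n-\nu^n$ are peacocks. Since $\nu^n_u\le2\mu^n_u$, these measures lie in a $\sW$-compact set. The topology of that set is generated by the integrals of countably many convex Lipschitz functions $g$. The increments of $\int g\,d\nu^n_u$ lie between zero and twice those of $\int g\,d\mu^n_u$. By the Arzel\`a--Ascoli theorem a subsequence of $(\nu^n)$ converges uniformly to some $\nu$, and $\nu$ and $2\mu-\nu$ are peacocks.

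If $\nu^n$ and $\mu^n$ have the same initial law, this shows that $\Delta$ is upper semicontinuous, which is (a). For (b) take $\mu^n=\mu$ and $\nu^n_s\to\mu_s$. We find that for $\Delta(\mu)<\eps'<\eps$ there is $\delta<\eps$ such that $\sW(\nu_s,\mu_s)<\delta$ implies $\sup_u\sW(\nu_u,\mu_u)\le\eps'$, whenever $\nu$ and $2\mu-\nu$ are peacocks on $[s,t]$.
\end{proof}

\subsection{The construction}

Call $(\alpha,\beta)$ an {\em elementary pair} if $\alpha$ and $\beta$ are finite mixtures of Gaussian densities and, in some orthonormal coordinates $(x,y)\in\R\times\R^{d-1}$, we have $\beta-\alpha=\partial_x^2Q$ for a non-negative Schwartz function $Q$.

We move from $\alpha$ to $\beta$ by sweeping a narrow gap in the support across the space many times. Each sweep is made by rolling a tangent along a potential. This is the Chacon--Walsh \cite{ChaconWalsh} picture of the embedding of Hobson \cite{Hobson98a}, which is also used in \cite{Lowther}. An exact sweep pushes an atom ahead of the gap. We smooth the atom by enough to control every $L^p$ norm, but by so little that nearly all of the motion is still forced.

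\begin{prop}\label{prop:sweep}
Let $(\alpha,\beta)$ be an elementary pair and let $\eps>0$. There is $\mu\in\sP$, running from $\alpha$ to $\beta$, which lies within $\eps$ of their linear interpolation and has $\Delta(\mu)<\eps$.
\end{prop}

\begin{proof}
Fix $a>0$ and an integer $n$, and put $\kappa=a/n$. Let $\psi$ be a $C^2$ function with $0\le\psi''\le2/\kappa$, with $\psi(r)=0$ for $r\le0$ and with $\psi(r)=r-\kappa/2$ for $r\ge\kappa$. Let $N$ be a bound for $\alpha$ and $\beta$.

{\em Definition of $\mu$.} Divide time into $n$ equal stages. In the $i$th stage we move from $\rho^-=\alpha+\frac{i-1}n(\beta-\alpha)$ to $\rho^+=\alpha+\frac in(\beta-\alpha)$. We do this separately on each line $y=\mbox{constant}$, and primes denote derivatives in $x$. The potentials of the finite measures $\rho^\pm(x,y)\,dx$ satisfy $U^+=U^-+Q/n$.

For $z\in\R$ let $L_z$ equal $U^+$ on $(-\infty,z]$, and equal the tangent to $U^+$ at $z$ on $[z,\infty)$. Set
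\[ h_z=L_z-U^-,\qquad P_z=U^-+\psi(h_z). \]
Then $U^-\le P_z\le U^+$, and
\begin{equation}\label{eq:density}
P_z''=(1-\psi'(h_z))\rho^-+\psi'(h_z)\rho^+1_{\{x<z\}}+\psi''(h_z)(h_z')^2\ \ge0.
\end{equation}
The functions $P_z$ increase with $z$, from $P_{-\infty}=U^-$ to $P_\infty=U^-+\psi(Q/n)$. In the first half of the stage let $z$ run from $-\infty$ to $\infty$, and give $\mu$ the density (\ref{eq:density}). In the second half interpolate linearly from $P_\infty''$ to $\rho^+$. The resulting family increases in convex order on each line, and hence on $\R^d$.

{\em Size of the perturbation.} Constants $C$ depend only on $\alpha$ and $\beta$. On $x<z$ we have $h_z=Q/n$. On $x>z$ we have $h_z''=-\rho^-$, and $h_z\to-\infty$ as $x\to\infty$. So $I=\{x>z:h_z(x)>0\}$ is empty or a bounded interval with left endpoint $z$, and $P_z''=\rho^-$ on $(z,\infty)\setminus I$. On $I$ we have $h_z\le\|Q\|_\infty/n$ and $h_z'\le h_z'(z)$, where $|h_z'(z)|\le\|Q'\|_\infty/n$. Where $h_z$ decreases, $((h_z')^2)'\le-2Nh_z'$. It follows that
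\[ (h_z')^2\le\frac{\|Q'\|_\infty^2}{n^2}+\frac{2N\|Q\|_\infty}n\le\frac Cn\quad\mbox{on }I,\qquad \int_I\rho^-dx=-\int_Ih_z''\,dx\le\frac C{\sqrt n}. \]
From (\ref{eq:density}) we now get
\[ P_z''\le N+C/a,\qquad(\rho^--P_z'')^+\le|Q''|/n+\rho^-1_I . \]
The densities $P_z''$ and $\rho^-$ give the same mass $m(y)=\int\alpha(x,y)\,dx$ to the line. Hence their distance in $L^1(\R^d)$ is at most $\int\min(Cn^{-1/2},2m(y))\,dy$, which tends to zero. (For $d=1$ there is no integral.)

The bound $N+C/a$ does not depend on $n$, so the distance also tends to zero in each $L^p$, $p<\infty$. It does so in $\sW$ too, since all the measures are dominated by $\beta$ in convex order and are therefore uniformly integrable. Thus, for fixed $a$, $\mu$ tends uniformly to the linear interpolation as $n\to\infty$. For fixed $(x,y)$ the density (\ref{eq:density}) is continuous in $z\in[-\infty,\infty]\setminus\{x\}$. Scheff\'e's lemma and the same bounds show that $\mu\in\sP$.

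{\em The motion is nearly forced.} Suppose that $\nu$ and $2\mu-\nu$ are peacocks starting at $\alpha$. Their $y$-marginals increase in convex order and have a constant sum, so they are constant. A martingale with marginals $\nu$ therefore has a constant $y$-coordinate, and we may condition on it. Fix a time $t$, and consider the countable set consisting of $t$, the ends of the stages and the times at which $z$ is rational. For almost every $y$, the sections of $\nu$ at these times increase in convex order and are dominated by twice the sections of $\mu$. Fix such a $y$.

Within a stage, let $V^-$, $V_z$ and $V^+$ be the potentials of the sections of $\nu$ at the start, at parameter $z$ and at the end. We claim that for $e\ge0$,
\begin{equation}\label{eq:forced}
V^-\ge U^--e\quad\Longrightarrow\quad V^+\ge U^+-e-\kappa .
\end{equation}
For rational $z$ put $f(z)=U^+(z)-V_z(z)$. Wherever $h_z\le\kappa$ we have $L_z-V_z\le h_z+e\le e+\kappa$. On the bounded interval $\{x>z:h_z(x)>\kappa\}$ the density (\ref{eq:density}) vanishes, so $L_z-V_z$ is affine there. Each endpoint of this interval is either $z$ or a point at which $h_z=\kappa$. Hence
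\[ L_z-V_z\le\max(f(z),e+\kappa)\quad\mbox{on }[z,\infty). \]
For rational $z'>z$ we have $V_{z'}\ge V_z$ and $U^+(z')\le L_z(z')+\frac12N(z'-z)^2$. Therefore
\[ f(z')\le\max(f(z),e+\kappa)+\tfrac12N(z'-z)^2 . \]
For all sufficiently negative $z$ we have $f(z)\le e+Q(z,y)/n\le e+\kappa$. Iterating along partitions whose mesh tends to zero gives $f\le e+\kappa$ at every rational point. Since $V^+\ge V_z$, this proves (\ref{eq:forced}).

The losses in the $n$ stages add up to at most $n\kappa=a$. So the potentials $V$ and $P$ of the sections of $\nu_t$ and $\mu_t$ satisfy $V\ge P-a-\|Q\|_\infty/n$. The same argument applies to $2\mu-\nu$, and hence $|V-P|\le a+\|Q\|_\infty/n$. It follows that
\[ \Big|\int g\,d(\nu_t-\mu_t)\Big|\le(a+\|Q\|_\infty/n)\,\|\partial_x^2g\|_1,\qquad g\in C_c^\infty(\R^d). \]
Since $\nu_t\le2\mu_t$ and $\mu_t\preceq\beta$, all these measures lie in a $\sW$-compact set which depends only on $\beta$. Hence $\Delta(\mu)<\eps$ whenever $a+\|Q\|_\infty/n$ is small enough. Choose $a$ small and then $n$ large.
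\end{proof}

\subsection{The typical peacock}

\begin{thm}\label{thm:generic}
For every $d\ge1$ there is a dense $G_\delta$ subset of $\sP$ each of whose elements $\mu$ has the following properties.
\begin{enumerate}
\item[{\rm(a)}] For every $t$, $\mu_t$ is equivalent to Lebesgue measure.
\item[{\rm(b)}] $\mu$ is extreme, and up to law there is exactly one martingale with marginals $\mu$.
\item[{\rm(c)}] If $d=1$, this martingale has continuous paths.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that the piecewise linear peacocks whose consecutive nodes form elementary pairs are dense in $\sP$. Given $\mu\in\sP$, convolve it with a narrow Gaussian density $\gamma$ and interpolate linearly along a fine partition $(t_j)$. Both changes are uniformly small, because $\mu$ is a continuous curve on a compact interval.

Next approximate the $\mu_{t_j}$ in $\sW$ by finitely supported measures which increase in convex order. For this, take a martingale $(X_j)$ with these marginals and replace $X_j$ by $\E[X_j|\mathcal G_j]$, where the $\mathcal G_j\subseteq\sigma(X_0,\dots,X_j)$ are large finite $\sigma$-fields which increase with $j$. Convolution with $\gamma$ is continuous from $\sW$ to each $L^p$, so this change is small as well.

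If $\lambda\preceq\lambda'$ are finitely supported, there is a chain $\lambda=\lambda^0,\dots,\lambda^J=\lambda'$ in which each step spreads some of the mass at one point over two points, preserving the mean. (Reveal the outcome of a martingale coupling one binary choice at a time.) For large $K$ the path through the measures
\[ \frac{K-k-1}K\lambda+\frac kK\lambda'+\frac1K\lambda^j,\qquad0\le k<K,\quad0\le j\le J, \]
taken in lexicographic order of $(k,j)$, stays close to the segment from $\lambda$ to $\lambda'$. The difference $\lambda^{j+1}-\lambda^j$ is the second derivative, along a line, of a non-negative tent function on that line. After convolution with $\gamma$ each link is therefore an elementary pair, as required.

Now replace the links by the paths of Proposition~\ref{prop:sweep}. Start with the last link and work backwards, at each step using the tolerance supplied by Lemma~\ref{lem:defect}(b). This shows that $\{\Delta<1/k\}$ is dense for each $k$. By Lemma~\ref{lem:defect}(a) it is open.

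Let $O_k$ be the set of $\mu\in\sP$ such that, for every $t$, the zero set of the density of $\mu_t$ meets the ball $\{|x|\le k\}$ in measure less than $1/k$. For a density $\alpha$ this measure equals $\inf_j\int_{|x|\le k}e^{-j\alpha}dx$, which is upper semicontinuous on $L^1$. So $O_k$ is open, and Gaussian convolution shows that it is dense.

By Baire's theorem $\bigcap_k(O_k\cap\{\Delta<1/k\})$ is a dense $G_\delta$. Its elements satisfy (a), and by Lemma~\ref{lem:extreme} they satisfy (b). If $d=1$ then $\Gamma$ is empty, and (c) follows from Lemma~\ref{lem:gaps}.
\end{proof}

\begin{eg}[Brownian motion]
Apply the theorem near the family $N(0,t)$, $1\le t\le2$. For any $\eps>0$ and $1\le p<\infty$ we obtain a non-constant continuous martingale $(M_t)_{1\le t\le2}$ which has no fake, continuous or otherwise. For every $t$ the density of $M_t$ is almost everywhere positive and lies within $\eps$ of the $N(0,t)$ density in both $L^1$ and $L^p$. The densities are bounded in $L^q$, uniformly in $t$, for every $q<\infty$. So Theorem~\ref{thm:fake}(a) fails if $L^\infty$ is replaced by $\bigcap_{q<\infty}L^q$.
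\end{eg}

\begin{rem}
By Theorem~\ref{thm:fake}(b) the martingale in this example has singular quadratic variation, and this remains so after any continuous, strictly increasing deterministic change of clock. Its marginals are consistent with no martingale which jumps, and with none of finite variation. Thus pure-jump constructions such as that of \cite{Hobson16} cannot be extended to a typical element of $\sP$ on the line. For such a call price surface every exotic option has a single consistent price.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{thm:fake}(a) uses the dimension both through shadows and through the identity $u_\tau=\rho_t$. We do not know whether bounded densities guarantee a fake when $d\ge2$.
\end{rem}

\end{document}
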